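# Short Proofs for Subsampling Sparse Graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lunde and Sarkar showed that vertex subsampling and $p$-subsampling are consistent for any weakly convergent statistic of a sparse graphon, and that the nonzero eigenvalues of a finite rank model converge weakly. We give short, self-contained proofs of these theorems. Both subsampling schemes follow from one application of the Cauchy–Schwarz inequality. The eigenvalue theorem follows from three moment bounds and the ordinary central limit theorem. A single argument covers their bounded, sub-Weibull and moment conditions, allows repeated eigenvalues, and needs a weaker hypothesis. We also show that their statement on exact coverage fails in one boundary case, and we prove the corrected statement.

## 1 Introduction

Inference for a network statistic must usually be carried out from a single graph. Subsampling does this by recomputing the statistic on many small induced subgraphs. Bhattacharyya and Bickel [2] justified the method for subgraph counts. Lunde and Sarkar [12] justified it for every statistic with a limiting distribution, and derived such a distribution for eigenvalues. The purpose of this paper is to show that their theory needs no concentration inequality and no theorem from random matrix theory. We begin with the model.

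### 1.1 The Sparse Graphon Model

Let $\xi_i$ and $\eta_{ij}$, $i<j$, be independent uniform variables on $[0,1]$. The graph $G_n$ on $\{1,\dots,n\}$ has a symmetric adjacency matrix $A$ with zero diagonal and
$$
A_{ij}=\mathbf 1\{\eta_{ij}\le h_n(\xi_i,\xi_j)\},\qquad i<j,
$$
where $h_n:[0,1]^2\to[0,1]$ is symmetric and measurable. In the sparse graphon model [3],
$$
h_n=(\rho_n w)\wedge 1,\qquad \rho_n>0,\quad w\ge0,\quad \iint w=1 .
$$
Write $G_n[S]$ for the subgraph induced by a vertex set $S$. The law of $G_n$ is unchanged by relabeling the vertices, and disjoint vertex sets induce independent subgraphs.

Throughout, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\rightsquigarrow$ is weak convergence. Besides elementary probability and the multivariate central limit theorem, we use Weyl's inequality: the ordered eigenvalues of symmetric matrices $X$ and $Y$ differ by at most $\|X-Y\|$.

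### 1.2 Overview of Results

Section 2 treats the validity of subsampling. The proof in [12] for vertex subsampling rewrites the subsampling distribution as an average over $n!$ permutations and applies an exponential inequality. For $p$-subsampling it adds a Chernoff bound, a second Hoeffding bound, and a moment generating function argument for mixtures of U-statistics. We use one observation instead. By symmetry, the variance of an average over all subsamples equals its covariance with any single subsample. Summing over disjoint subsamples and applying Cauchy–Schwarz bounds this variance. The bound is linear in the subsample size, so random sizes cost nothing extra.

Section 3 treats eigenvalues, where the saving is largest. The proof in [12] combines:

- the limit theorems of Koltchinskii and Giné [11];
- Vu's spectral norm bound [18];
- the perturbation theorems of Eldridge, Belkin and Wang [6];
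- sub-Gaussian estimates for Bernoulli variables, and Egorov's theorem.

It also handles three tail conditions separately. The sharp norm bound is needed there because the normalized noise matrix $H$ enters the error through $\|H\|^2$, which must be $o_P(n^{-1/2})$.

In our proof the error involves only the action of $H$ on the sampled eigenfunctions, and this is controlled by a variance. Of $\|H\|$ we need only that it tends to zero. The crude bound $\|H\|^4\le\operatorname{tr}H^4$ gives this when $n\rho_n^2\to\infty$, which is exactly the sparsity threshold of [12]. The same step handles the randomness of the latent positions, so no separate limit theorem for kernel matrices is required.

The proofs are in the Appendix. References to [12] are to its arXiv version.

### 1.3 Related Work

The general subsampling theorem for independent data is due to Politis and Romano [14]; see also [15]. Our passage from pointwise convergence to uniform convergence and coverage follows their standard route. Lemma A.1 is a graph version of Hoeffding's variance bound for U-statistics [8]. The use of disjoint blocks goes back to [9], and was brought to graphons in [12]. The $p$-sampling scheme is due to Veitch and Roy [17].

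The splitting of $A$ into signal, noise and truncation, and the moment bound on the truncation, are taken from [12]. The limit law in Section 3, and its expression through the Gram matrix of the sampled eigenfunctions, are those of [11]. Bounding a norm by a trace is classical [7].

Step 3 of our eigenvalue proof is a quadratic residual bound in the tradition of Kato and Temple [10]; see Mathias [13] and Stewart [16] for matrix versions. Cape, Tang and Priebe [4] applied such bounds to random graphs, and remarked that the squared norm of the noise can be replaced by its action on eigenvectors.

Chatterjee and Huang [5] and Aalipur [1] obtain limit laws for simple eigenvalues of bounded dense graphons, including infinite rank and degenerate cases. The closest argument to ours is in [1], which applies the Kato–Temple inequality to a sampled eigenfunction. It then uses a Hoeffding decomposition, and treats the edge noise separately with matrix Bernstein bounds. Sparsity, unbounded graphons and repeated eigenvalues are outside the scope of these two papers.

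## 2 Theorems for Subsampling

### 2.1 Notation

Let $\hat\theta_n=\hat\theta_n(G_n)$ estimate a real parameter $\theta$, and let $\hat\theta_{n,j}$ be the version of the estimator used on subgraphs with $j$ vertices. All estimators are invariant under relabeling. For a positive normalizing sequence $\tau_n$, put
$$
X_n=\tau_n(\hat\theta_n-\theta),\qquad J_n(t)=P(X_n\le t),
$$
$$
J_{n,j}(t)=P\big(\tau_j[\hat\theta_{n,j}(G_n[S])-\theta]\le t\big),
$$
where $S$ is any fixed set of $j$ vertices.

**Assumption 1.** For the subsample sizes $b=b_n$, there is a distribution function $J$ such that $J_n(t)\to J(t)$ and $J_{n,b}(t)\to J(t)$ at every continuity point $t$ of $J$.

The vertex subsampling distribution is
$$
L_{n,b}(t)=\binom nb^{-1}\sum_{|S|=b}\mathbf 1\big\{\tau_b[\hat\theta_{n,b}(G_n[S])-\hat\theta_n]\le t\big\}.
$$

### 2.2 Validity of Vertex Subsampling

The following theorem holds for any sequence $h_n$. It is proved in Appendix A.1.

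**Theorem 2.1.** *Let $b\to\infty$, $b/n\to0$ and $\tau_b/\tau_n\to0$, and let Assumption 1 hold.*

**i.** *At every continuity point $t$ of $J$, we have $L_{n,b}(t)\xrightarrow{P}J(t)$.*

**ii.** *If $J$ is continuous, then $\sup_t|L_{n,b}(t)-J_n(t)|\xrightarrow{P}0$.*

**iii.** *For $\alpha\in(0,1)$, let $\hat c_n=\inf\{t:L_{n,b}(t)\ge1-\alpha\}$, and let*
$$
c=\inf\{t:J(t)\ge1-\alpha\},\qquad c^+=\inf\{t:J(t)>1-\alpha\}.
$$
*If $J$ is continuous at $c$, then*
$$
1-\alpha\le\liminf_n P(X_n\le\hat c_n)\le\limsup_nP(X_n\le\hat c_n)\le J(c^+).
$$
*In particular, $P(X_n\le \hat c_n)\to1-\alpha$ unless $J$ jumps at $c^+$.*

**Remark 1.** Parts i and ii are as in [12]. In part iii, that paper asserts convergence to $1-\alpha$ from continuity at $c$ alone. We recover this assertion except when $J$ is flat to the right of $c$ and the flat stretch ends in a jump. In that case the assertion can be false. Appendix A.3 gives an example with nominal level $1/2$ and limiting coverage $J(c^+)=1$.

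### 2.3 Validity of $p$-subsampling

To draw a $p$-sample, put each vertex into a set $S$ independently with probability $p_n$, independently of $G_n$. Then delete the isolated vertices of $G_n[S]$. Call the resulting graph $G^*$ and its number of vertices $B$. We set $\hat\theta_{n,B}=0$ if $B<2$. Repeating this with $M$ independent sets gives
$$
L'_n(t)=\frac1M\sum_{i=1}^M\mathbf 1\big\{\tau_{B_i}[\hat\theta_{n,B_i}(G_i^*)-\hat\theta_n]\le t\big\}.
$$
Let $l_n=\lfloor np_n-3\sqrt{np_n\log n}\rfloor$ and $u_n=\lceil np_n+3\sqrt{np_n\log n}\rceil$.

**Assumption 2.** We have $l_n\to\infty$, and there is a distribution function $J$ such that, at each of its continuity points,
$$
J_n(t)\to J(t)\qquad\text{and}\qquad\sup_{l_n\le j\le u_n}|J_{n,j}(t)-J(t)|\to0 .
$$

**Theorem 2.2.** *Let $\tau_m=m^a$ with $a>0$, and let $M\to\infty$, $np_n\to\infty$ and $p_n\to0$. Suppose that Assumption 2 holds, that $w\ge w_0>0$ almost everywhere, and that $\rho_nl_n/\log l_n\to\infty$. Then conclusions i–iii of Theorem 2.1 hold with $L_n'$ in place of $L_{n,b}$.*

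The proof is in Appendix A.2.

## 3 Weak Convergence of the Nonzero Eigenvalues

Suppose that $w$ has finite rank:
$$
w(u,v)=\sum_{r=1}^k\lambda_r\phi_r(u)\phi_r(v),\qquad \lambda_1\ge\dots\ge\lambda_d>0>\lambda_{d+1}\ge\dots\ge\lambda_k,
$$
with $\phi_1,\dots,\phi_k$ orthonormal in $L^2[0,1]$. For a symmetric $n\times n$ matrix $X$, let $\lambda_1(X)\ge\dots\ge\lambda_k(X)$ be its $d$ largest and $k-d$ smallest eigenvalues. Define
$$
\widetilde A=\frac{A}{n\rho_n},\qquad Z_{n,r}=\sqrt n\,[\lambda_r(\widetilde A)-\lambda_r],\qquad Z_n=(Z_{n,1},\dots,Z_{n,k}).
$$

Lunde and Sarkar prove that $Z_n$ converges weakly under any one of the following conditions, in which $\delta$ is some positive constant.

- **A.** $w$ is bounded, $\rho_n\to0$, and $\sqrt n\rho_n\to\infty$.
- **B.** $w(\xi_1,\xi_2)$ is sub-Weibull, each $\phi_r$ is in $L^4$, $\rho_n=O(n^{-\delta})$, and $n^{1/2-\delta}\rho_n\to\infty$.
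- **C.** $w\in L^s$ for some $s>3+\sqrt5$, each $\phi_r$ is in $L^4$, $n^{1+\delta}\rho_n^{s-2}\to0$, and $n^{(s-2-\delta)/(2s)}\rho_n\to\infty$.

We work under the single hypothesis
$$
w\in L^4,\qquad n\rho_n^2\to\infty,\qquad n\iint(w-\rho_n^{-1})_+^2\to0. \tag{1}
$$

Each of A, B and C implies (1). The first two requirements are immediate, since sub-Weibull variables have all moments and $(s-2-\delta)/(2s)<1/2$. Under A, the integrand in the third requirement vanishes for large $n$. Under B and C, use
$$
(w-\rho_n^{-1})_+^2\le\rho_n^{s-2}w^s,
$$
taking any $s>2+1/\delta$ in case B.

Let $N$ be a centered Gaussian symmetric $k\times k$ matrix with
$$
\operatorname{Cov}(N_{rs},N_{r's'})=\operatorname{Cov}\big(\phi_r(\xi_1)\phi_s(\xi_1),\ \phi_{r'}(\xi_1)\phi_{s'}(\xi_1)\big).
$$
These covariances are finite under (1), as shown in Appendix B, where the next theorem is proved.

**Theorem 3.1.** *If $w$ has finite rank and (1) holds, then $Z_n\rightsquigarrow Z_\infty$, where $Z_\infty$ is defined as follows. For each distinct value $\lambda$ among $\lambda_1,\dots,\lambda_k$, let $R=\{r:\lambda_r=\lambda\}$. Then $(Z_{\infty,r})_{r\in R}$ lists the eigenvalues of the block $\lambda N_{RR}$ in decreasing order. If the $\lambda_r$ are distinct, then $Z_\infty=(\lambda_rN_{rr})_{r\le k}$ is multivariate Gaussian.*

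**Remark 2.** For $w\in L^s$, hypothesis (1) holds whenever $s\ge4$ and $n^{-1/2}\ll\rho_n\ll n^{-1/(s-2)}$. This range is nonempty for every $s>4$, whereas C requires $s>3+\sqrt5$. The separate conditions on the eigenfunctions in B and C are not needed.

**Remark 3.** A subgraph induced by $b$ vertices follows the same model, with $b$ vertices and sparsity $\rho_n$. Hence, if (1) holds and $b\rho_n^2\to\infty$, the proof of Theorem 3.1 applies to it as well. This verifies Assumption 1 for $\hat\theta_n=\lambda_r(\widetilde A)$ with $\tau_m=\sqrt m$, where the subgraph's adjacency matrix is normalized by $b\rho_n$.

## 4 Discussion

We have reproved the two subsampling theorems and the eigenvalue theorem of [12] using moments of order at most four. Theorem 2.1 uses only relabeling invariance and the independence of disjoint subgraphs, so it applies unchanged to weighted graphs, directed graphs and graphs with i.i.d. nodal covariates. The original argument gives an exponential deviation bound along the way, where ours gives a bound in mean. None of the three theorems requires the stronger estimate. We have not revisited the further results of [12] on uniform validity and on an estimated sparsity parameter.

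## Appendix A. Proofs for Section 2

### A.1 Proof of Theorem 2.1

**Lemma A.1.** *Let $f$ be a $\{0,1\}$-valued function of graphs that is invariant under relabeling. Let $U_j$ be the average of $f_S=f(G_n[S])$ over all sets $S$ of size $j$. Then $\operatorname{Var}U_j\le j/(2n)$.*

*Proof.* We may assume $j\ge1$. Relabeling preserves the law of $G_n$ and leaves $U_j$ unchanged, so $\operatorname{Cov}(U_j,f_S)$ is the same for all $S$ of size $j$. Averaging over $S$ shows that the common value is $\operatorname{Var}U_j$. Take $m=\lfloor n/j\rfloor\ge n/(2j)$ disjoint sets $S_1,\dots,S_m$ of size $j$. The $f_{S_i}$ are independent, each with variance at most $1/4$, so
$$
m\operatorname{Var}U_j=\operatorname{Cov}\Big(U_j,\sum_{i=1}^mf_{S_i}\Big)\le\sqrt{\operatorname{Var}U_j}\,\sqrt{m/4}.
$$
Thus $\operatorname{Var}U_j\le1/(4m)\le j/(2n)$. ∎

**Part i.** Let $S$ be a random vertex set that is independent of $G_n$ and uniform given its size. Let $T$ be a relabeling invariant function of $G_n[S]$, and let $\Delta$ be any random variable. We claim that
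$$
E\big|P(T-\Delta\le t\mid G_n)-P(T\le t)\big|\le P(|T-t|\le|\Delta|)+\sqrt{\frac{E|S|}{2n}}. \tag{2}
$$
The indicators of $\{T-\Delta\le t\}$ and $\{T\le t\}$ can differ only when $|T-t|\le|\Delta|$, which accounts for the first term. For the second, take $f=\mathbf 1\{T\le t\}$ in Lemma A.1 and put $q_j=P(|S|=j)$. Then $P(T\le t\mid G_n)=\sum_jq_jU_j$, and
$$
E\Big|\sum_jq_j(U_j-EU_j)\Big|\le\sum_jq_j\sqrt{\frac j{2n}}\le\sqrt{\frac{E|S|}{2n}} .
$$

Suppose that $T\rightsquigarrow J$, $\Delta\xrightarrow{P}0$ and $E|S|=o(n)$. For every $\varepsilon>0$, the limit superior of $P(|T-t|\le|\Delta|)$ is at most the mass that $J$ gives to $[t-\varepsilon,t+\varepsilon]$. Hence (2) yields
$$
P(T-\Delta\le t\mid G_n)\xrightarrow{P}J(t)\quad\text{at every continuity point }t\text{ of }J. \tag{3}
$$

Now let $S$ be uniform of size $b$, and take
$$
T=\tau_b[\hat\theta_{n,b}(G_n[S])-\theta],\qquad \Delta=(\tau_b/\tau_n)X_n.
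$$
By Assumption 1, $T\rightsquigarrow J$ and $X_n$ is tight, so $\Delta\xrightarrow{P}0$. The left side of (3) is $L_{n,b}(t)$, which proves i.

**Part ii.** Given $\varepsilon>0$, choose finitely many points $t_i$ that cut the line into intervals of $J$-mass at most $\varepsilon$. By monotonicity, every distribution function $F$ satisfies
$$
\sup_t|F(t)-J(t)|\le\max_i|F(t_i)-J(t_i)|+\varepsilon.
$$
Apply this to $F=L_{n,b}$ and to $F=J_n$.

**Part iii.** Take continuity points $s<c$ and $t>c^+$, so that $J(s)<1-\alpha<J(t)$. By i, we have $s\le\hat c_n\le t$ with probability tending to one. Therefore
$$
J(s)\le\liminf_nP(X_n\le\hat c_n)\le\limsup_nP(X_n\le\hat c_n)\le J(t).
$$
Let $s\uparrow c$ and $t\downarrow c^+$. The outer terms tend to $J(c-)$ and $J(c^+)$. Finally, $J(x-)\le1-\alpha\le J(x)$ for both $x=c$ and $x=c^+$, so $J(x)=1-\alpha$ at either point where $J$ is continuous. ∎

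### A.2 Proof of Theorem 2.2

Parts ii and iii were deduced from i and $J_n\rightsquigarrow J$ alone, so it suffices to prove i. For a single $p$-sample, put
$$
T=\tau_B[\hat\theta_{n,B}(G^*)-\theta],\qquad\Delta=(B/n)^aX_n .
$$
Given $G_n$, the variable $L_n'(t)$ has mean $P(T-\Delta\le t\mid G_n)$ and variance at most $1/(4M)$. Since $EB\le E|S|=np_n=o(n)$, we have $\Delta\xrightarrow{P}0$. By (3), it remains only to show that $T\rightsquigarrow J$.

Chebyshev's inequality gives $P(|S|\notin[l_n,u_n])\le1/(9\log n)$. Put $\pi_n=(w_0\rho_n)\wedge1$. For large $n$ and all $j\ge l_n$, we have $\pi_n\ge4\log l_n/l_n\ge4\log j/j$. Given $|S|=j\ge l_n$, the probability that $G_n[S]$ has an isolated vertex is therefore at most
$$
j(1-\pi_n)^{j-1}\le je^{-\pi_nj/2}\le1/j.
$$
When there is no isolated vertex, $G^*=G_n[S]$. Hence
$$
|P(T\le t)-J(t)|\le\frac1{9\log n}+\frac1{l_n}+\sup_{l_n\le j\le u_n}|J_{n,j}(t)-J(t)|,
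$$
which tends to zero at continuity points of $J$. ∎

### A.3 The Example for Remark 1

This example is not used in any proof. Take $w\equiv1$, $\rho_n=1/2$, $\theta=0$, $\tau_m=m$, $b=\lfloor\sqrt n\rfloor$ and $\varepsilon_n=n^{-1/8}$.

For a graph on $m$ vertices, let $V$ be the Binomial$\big(\binom m2,\frac12\big)$ distribution function evaluated at its number of edges. Under the model, $P(V\le v)\le v$ for $v\in[0,1]$, and $V$ is asymptotically uniform as $m\to\infty$. Let $g(v)=v$ for $v\le1/2$ and $g(v)=1$ for $v>1/2$, and set
$$
\hat\theta_n=\frac{g(V)}n,\qquad\hat\theta_{n,j}=\frac{g(V+\varepsilon_n)+\varepsilon_n}j .
$$
Assumption 1 holds, with $J$ the law of $g$ applied to a uniform variable. For $\alpha=1/2$ we have $c=1/2$, where $J$ is continuous, and $c^+=1$.

Since $b\hat\theta_n\le b/n\le\varepsilon_n$, each recentered subsample value is at least $g(V+\varepsilon_n)$. It can thus be smaller than $1$ only if that subsample has $V\le1/2-\varepsilon_n$. The proportion of such subsamples has mean at most $1/2-\varepsilon_n$. By Lemma A.1, its standard deviation is at most $n^{-1/4}=o(\varepsilon_n)$. With probability tending to one the proportion is below $1/2$, and then $\hat c_n\ge1\ge X_n$. So the coverage tends to $1$.

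The same estimators serve for $p$-subsampling with $p_n=n^{-1/2}$ and $M=n$. There, a sample has size outside $[\sqrt n/2,2\sqrt n]$, or has an isolated vertex, with probability $O(n^{-1/2})=o(\varepsilon_n)$. The proportion above again fluctuates by $O_P(n^{-1/4})$.

## Appendix B. Proof of Theorem 3.1

Write $\rho=\rho_n$, $w_{ij}=w(\xi_i,\xi_j)$ and $\boldsymbol\xi=(\xi_1,\dots,\xi_n)$. From $\lambda_r\phi_r(u)=\int w(u,v)\phi_r(v)\,dv$ and Cauchy–Schwarz, we get $\lambda_r^4\int\phi_r^4\le\iint w^4$. So each $\phi_r$ is in $L^4$.

Let $\Phi$ be the $n\times k$ matrix with entries $\phi_r(\xi_i)/\sqrt n$, and let $\Phi_r$ be its $r$th column. Put
$$
\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_k),\qquad K=\Phi\Lambda\Phi^\top,\qquad \Gamma=\Phi^\top\Phi=I+n^{-1/2}N_n.
$$
The entries of $N_n$ are $n^{-1/2}\sum_i(\phi_r(\xi_i)\phi_s(\xi_i)-\delta_{rs})$. By the central limit theorem, $N_n\rightsquigarrow N$. In particular, $\Gamma\xrightarrow{P}I$ and $\|\Phi\|=O_P(1)$. Finally, write
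$$
\widetilde A=K+H-D,\qquad H=\widetilde A-E[\widetilde A\mid\boldsymbol\xi],\qquad D=K-E[\widetilde A\mid\boldsymbol\xi].
$$

**Step 1: Discard the truncation and the diagonal.**

The off-diagonal entries of $D$ are $(w_{ij}-\rho^{-1})_+/n$. By (1), the expected sum of their squares is $o(1/n)$. The diagonal entries are $\psi(\xi_i)/n$, where $\psi=\sum_r\lambda_r\phi_r^2\in L^2$. For every $\varepsilon>0$,
$$
P\Big(\max_i|\psi(\xi_i)|>\varepsilon\sqrt n\Big)\le\varepsilon^{-2}E\big[\psi(\xi_1)^2\,\mathbf 1\{|\psi(\xi_1)|>\varepsilon\sqrt n\}\big]\to0 .
$$
Thus $\|D\|=o_P(n^{-1/2})$. By Weyl's inequality, we may replace $\widetilde A$ with $K+H$.

**Step 2: Three moments of the noise.**

The matrix $H$ has zero diagonal. Given $\boldsymbol\xi$, its entries above the diagonal are independent and centered, with
$$
E[H_{ij}^2\mid\boldsymbol\xi]\le\frac{w_{ij}}{n^2\rho},\qquad|H_{ij}|\le\frac1{n\rho}.
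$$
Adding conditional variances gives
$$
E\|H\Phi_r\|^2=\sum_{i\ne j}E[H_{ij}^2\Phi_{jr}^2]\le\frac{E[w_{12}\phi_r(\xi_2)^2]}{n\rho},
$$
$$
E(\Phi_r^\top H\Phi_s)^2\le2\sum_{i\ne j}E[H_{ij}^2\Phi_{ir}^2\Phi_{js}^2]\le\frac{2E[w_{12}\phi_r(\xi_1)^2\phi_s(\xi_2)^2]}{n^2\rho}.
$$
The expectations on the right are finite by Cauchy–Schwarz, since $w\in L^2$ and $\phi_r,\phi_s\in L^4$.

In $\operatorname{tr}H^4=\sum H_{ij}H_{jl}H_{lm}H_{mi}$, a term has mean zero unless $i=l$ or $j=m$. Hence
$$
E\|H\|^4\le E\operatorname{tr}H^4\le2\sum_{i,j,m}E[H_{ij}^2H_{im}^2]\le\frac{2E[w_{12}w_{13}]}{n\rho^2}+\frac{2E[w_{12}]}{n^2\rho^3}.
$$
The last two terms come from $j\ne m$ and $j=m$, respectively, and $E[w_{12}w_{13}]\le\iint w^2$. Since $n\rho^2\to\infty$, the three bounds give
$$
\|H\|=o_P(1),\qquad\|H\Phi\|^2=o_P(n^{-1/2}),\qquad\|\Phi^\top H\Phi\|=o_P(n^{-1/2}). \tag{4}
$$

**Step 3: Read off the eigenvalues.**

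The nonzero eigenvalues of $K$ are those of $\Gamma^{1/2}\Lambda\Gamma^{1/2}$, which tends to $\Lambda$ in probability. By (4) and Weyl's inequality, $\lambda_r(K+H)\xrightarrow{P}\lambda_r$ for each $r\le k$, and the other $n-k$ eigenvalues of $K+H$ tend to zero uniformly.

Fix $\lambda$ and $R$ as in the theorem. Let $2\gamma$ be the distance from $\lambda$ to $\{0,\lambda_1,\dots,\lambda_k\}\setminus\{\lambda\}$, and put $X=K+H-\lambda I$. With probability tending to one, the eigenvalues of $X$ in $(-\gamma,\gamma)$ are exactly
$$
\mu_r=\lambda_r(K+H)-\lambda,\qquad r\in R.
$$
We work on this event.

Let $F=\Phi_{\cdot R}$ consist of the columns of $\Phi$ indexed by $R$. Since $K\Phi=\Phi\Lambda\Gamma$,
$$
XF=n^{-1/2}\Phi\Lambda(N_n)_{\cdot R}+HF.
$$
Together with (4) and $F^\top\Phi=\Gamma_{R\cdot}$, this gives
$$
\|XF\|^2=o_P(n^{-1/2}),\qquad\sqrt n\,F^\top XF=\lambda(N_n)_{RR}+o_P(1). \tag{5}
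$$

Let $V$ have as columns orthonormal eigenvectors of $X$ for the $\mu_r$, $r\in R$. Put $\Sigma=\operatorname{diag}(\mu_r)_{r\in R}$ and $C=V^\top F$, a square matrix of order $|R|$. For a unit vector $y$, let $a_i$ be the coordinates of $Fy$ in an orthonormal eigenbasis of $X$ that extends $V$, and let $x_i$ be the corresponding eigenvalues. Then
$$
y^\top(F^\top F-C^\top C)y=\sum_{|x_i|\ge\gamma}a_i^2,\qquad
y^\top(F^\top XF-C^\top\Sigma C)y=\sum_{|x_i|\ge\gamma}x_ia_i^2 .
$$
Since $\sum_ix_i^2a_i^2=\|XFy\|^2$, these sums are bounded in absolute value by $\|XF\|^2/\gamma^2$ and $\|XF\|^2/\gamma$. By (5) and $F^\top F\xrightarrow{P}I$,
$$
C^\top C=I+o_P(1),\qquad\sqrt n\,C^\top\Sigma C=\lambda(N_n)_{RR}+o_P(1).
$$

Write $C=OQ$, with $O$ orthogonal and $Q=(C^\top C)^{1/2}=I+o_P(1)$. As $N_n$ is tight, multiplying the second relation on both sides by $Q^{-1}$ gives
$$
O^\top(\sqrt n\,\Sigma)O=\lambda(N_n)_{RR}+o_P(1).
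$$
The eigenvalues of the left side are the $\sqrt n\mu_r$. By Weyl's inequality and Step 1, $(Z_{n,r})_{r\in R}$ therefore differs by $o_P(1)$ from the ordered eigenvalues of $\lambda(N_n)_{RR}$.

This holds for each of the finitely many values $\lambda$, with the same matrix $N_n$. So $Z_n$ equals a fixed continuous function of $N_n$, plus $o_P(1)$. The theorem follows from $N_n\rightsquigarrow N$. ∎
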